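\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Th}{Th}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\Loag}{\mathcal{L}_{\mathrm{oag}}}
\newcommand{\Lpe}{\mathcal{L}_{p,e}}
\newcommand{\Tpe}{T_{p,e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[A short proof of the finitely ramified AKE principles]{A short proof of the
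Ax--Kochen--Ershov principles for finitely ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anscombe, Dittmann and Jahnke which reduces
elementary equivalence, existential equivalence and existential closedness of finitely
ramified henselian fields to residue fields and value groups. The residue fields are
arbitrary, and the predicate placed on them is the original one. The algebra is carried
out in the rings $\cO/p^n$ and rests on one elementary lifting lemma. No completions,
structure theory of complete local rings, formal smoothness or cross-sections are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the Ax--Kochen--Ershov principles for finitely
ramified henselian fields directly from the classical ones in residue characteristic zero.

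A valued field $(K,v)$ of mixed characteristic $(0,p)$ has \emph{initial ramification} $e$
if exactly $e$ elements $\gamma\in vK$ satisfy $0<\gamma\leq v(p)$, and it is
\emph{finitely ramified} if this holds for some finite $e$. Relative model completeness for
henselian fields of this kind is due to Ershov and Ziegler \cite{Ers01,Zie72}. The theories
of the value group and of the pure residue field do not, however, determine the theory of
such a field. Anscombe, Dittmann and Jahnke found the missing information: it is carried by
one predicate $\Omega$ on the residue field. We write $\Lpe=\Lring\cup\{\Omega\}$ and
recall the definition in Section~\ref{sec:eisenstein}. Their result reads as follows.

\begin{mtheorem}[\cite{ADJ24}]
For henselian valued fields $(K,v)$ and $(L,w)$ of mixed characteristic $(0,p)$, both of
initial ramification $e$, the following hold.
\begin{enumerate}
\item $(K,v)\equiv(L,w)$ in $\Lval$ if and only if $Kv\equiv Lw$ in $\Lpe$ and
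  $vK\equiv wL$ in $\Loag$.
\item $(K,v)$ and $(L,w)$ have the same existential $\Lval$-theory if and only if $Kv$ and
  $Lw$ have the same positive existential $\Lpe$-theory.
\item If $(K,v)\subseteq(L,w)$, then $(K,v)\preceq_\exists(L,w)$ in $\Lval$ if and only if
  $Kv\preceq_\exists Lw$ in $\Lring$ and $vK\preceq_\exists wL$ in $\Loag$.
\end{enumerate}
\end{mtheorem}

The three parts are Theorems~\ref{thm:complete}, \ref{thm:existential}
and~\ref{thm:ec} below. The further results of \cite{ADJ24}, such as stable embeddedness,
are not treated here.

The original proof first constructs embeddings of complete discretely valued fields. It
uses Cohen's structure theorem \cite{Coh46}, the theory of Cohen rings from \cite{AJ22},
and an ultraproduct argument for inseparable residue field extensions. It then passes to
general value groups by means of cross-sections, Basarab's embedding theorem \cite{Bas91},
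relative model completeness, and a theorem of Kuhlmann on large fields. Dittmann
\cite[Remark~2.28]{Dit26} has since simplified the basic lifting step using formal
smoothness. Lee and Lee \cite{LL26} also base their lifting results on formal smoothness,
and obtain analogues of the Main Theorem with a residue ring of optimal length in place of
the enriched residue field. For versions in terms of hyperfields see \cite{Lee25}.

Our approach is to lift a homomorphism of residue fields only to the rings $\cO/p^n$, for
one $n$ at a time. The graph of the lift is the subring of a fibre product generated by a
base ring, representatives of a $p$-basis, and all $p^h$-th powers for a large $h$
(Lemmas~\ref{lem:subring} and~\ref{lem:lift}). Because the base ring is allowed to be
ramified, the same lemma serves for all three parts: over $\Z/p^n$ it is combined with an
Eisenstein polynomial to give (1) and (2), and over $\cO_v/p^n$ it gives (3). The lifts for
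different $n$ need not be compatible, since ultrapowers and saturation take the place of
limits. Apart from general model theory and textbook facts on valuations and $p$-bases, we
quote only the Ax--Kochen--Ershov theorem in residue characteristic zero. No result about
fields of mixed characteristic is assumed.

The simplification lies in this organisation, and the individual devices have precedents.
Generating a coefficient ring by a lifted $p$-basis and high powers is classical; see
\cite[Chapitre~IX, \S2]{Bou83} or \cite{Hoc07}. We recall the use of a fibre product from
Bourbaki's comparison of $p$-rings in the same section. A construction of lifts modulo
$p^n$, by truncated Witt rings and a comparison of relations, is sketched in
\cite[Remark~4.3]{ADJ24}. The passage from residue rings to valued fields by coarsening is
standard, see \cite{Bas78,LL21,AJ22}. Finally, the use of Eisenstein polynomials and the
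count in Lemma~\ref{lem:expand} come from \cite{ADJ24}, where they are built into the
definition of $\Omega$.

Section~\ref{sec:prelim} fixes notation and states what we use from residue characteristic
zero. Section~\ref{sec:eisenstein} treats Eisenstein polynomials and defines $\Omega$.
Section~\ref{sec:lifting} contains the lifting lemmas, and Section~\ref{sec:AKE} deduces
the Main Theorem.

\section{Preliminaries on valuations and residue rings}\label{sec:prelim}

The prime $p$ and the integer $e\geq1$ are fixed. As in \cite{ADJ24}, the language $\Lval$
has sorts for the field, the value group with $\infty$, and the residue field. These carry
$\Lring$, $\Loag=\{0,+,<,\infty\}$ and $\Lring$, and are linked by the valuation and by the
residue map, which is zero outside the valuation ring. Let $\Tpe$ be the theory of henselian
valued fields of mixed characteristic $(0,p)$ and initial ramification $e$. For
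$(K,v)\models\Tpe$ we identify the convex subgroup generated by the least positive element
of $vK$ with $\Z$, so that $v(p)=e$. A \emph{uniformizer} is an element of value $1$. We put
\[ R_n(K)=\cO_v/p^n\cO_v . \]
Each nonzero element of $R_n(K)$ has a well-defined value in $\{0,\dots,en-1\}$.

Rings are commutative with $1$, and $R^{(Q)}$ is the set of $Q$-th powers in $R$. We call a
ring \emph{nil-local} if it is local, its maximal ideal is nilpotent, and its residue field
has characteristic $p$. Residues are denoted by a bar. The rings $R_n(K)$ are nil-local.

\begin{remark}\label{rem:principal}
Let $A$ be nil-local with principal maximal ideal $tA$. As $t$ is nilpotent, every nonzero
element of $A$ is a power of $t$ times a unit. Moreover, a subring $A'$ which contains $t$
and maps onto the residue field is all of $A$, because $A=A'+tA=A'+t^2A=\dots=A'$.
\end{remark}

The next remark is a familiar variant of an observation of J.~Robinson
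(cf.\ \cite[Remark~2.2]{ADJ24}).

\begin{remark}\label{rem:definable}
Fix $r>e$ prime to $p$, and let $(K,v)\models\Tpe$. If $x\in\cO_v$, then $1+px^r$ is an
$r$-th power by Hensel's lemma. If $x\notin\cO_v$, it is not, since its value $e+rv(x)$ is
not divisible by $r$. Further, $x\in\fm_v$ if and only if $x^e/p\in\cO_v$, and the
complements of $\cO_v$ and $\fm_v$ consist of the inverses of the nonzero elements of
$\fm_v$ and $\cO_v$, respectively. So these four sets are defined by existential
$\Lring$-formulas that do not depend on $(K,v)$. Representing values and residues by field
elements, we can therefore translate $\Lval$-formulas uniformly into $\Lring$-formulas, and
existential ones into existential ones. Consequently, for models of $\Tpe$, elementary
equivalence, inclusion of existential theories and existential closedness may all be checked
on the underlying fields in $\Lring$.
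\end{remark}

For $(K,v)\models\Tpe$, let $\dot v$ be the coarsening of $v$ with valuation ring
$\cO_v[1/p]$. It is henselian \cite[Corollary~4.1.4]{EP05}, and its value group and residue
field are
\begin{equation}\label{eq:coarsening}
  \dot vK=vK/\Z, \qquad
  K\dot v=\Bigl(\cO_v\Big/\bigcap_{n}p^n\cO_v\Bigr)[1/p].
\end{equation}
In particular $K\dot v$ has characteristic zero. We shall apply the classical theorem of
Ax--Kochen and Ershov to $\dot v$, in the following form. Both assertions are the case of
residue characteristic zero of \cite[Theorem~1.4]{Kuh16}.

\begin{fact}\label{fact:AKE}
Let $(E,u)$ and $(E',u')$ be henselian valued fields of residue characteristic zero.
\begin{enumerate}
\item[(a)] If $Eu\equiv E'u'$ and $uE\equiv u'E'$, then $(E,u)\equiv(E',u')$.
\item[(b)] If $(E,u)\subseteq(E',u')$, $Eu\preceq_\exists E'u'$ and
  $uE\preceq_\exists u'E'$, then $(E,u)\preceq_\exists(E',u')$.
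\end{enumerate}
\end{fact}

We record a known consequence (cf.\ \cite{AF16}).

\begin{lemma}\label{lem:laurent}
If $(E,u)$ is henselian and nontrivially valued, with residue field $\kappa$ of
characteristic zero, then $E$ and $\kappa((t))$ have the same existential $\Lring$-theory.
\end{lemma}
\begin{proof}
Let $\Gamma=uE$ and let $\Delta$ be its divisible hull. By Fact~\ref{fact:AKE}(a), $E$ is
elementarily equivalent to the Hahn field $\kappa((t^\Gamma))$, and there are embeddings
$\kappa((t))\to\kappa((t^\Gamma))\to\kappa((t^\Delta))$. Since $\Delta\equiv\mathbb{Q}$, the
same fact gives $\kappa((t^\Delta))\equiv\bigcup_n\kappa((t^{1/n!}))$. An existential
sentence true in this union holds in one of its members, and each member is isomorphic to
$\kappa((t))$.
\end{proof}

\section{Eisenstein polynomials and the predicate
\texorpdfstring{$\Omega$}{Omega}}\label{sec:eisenstein}

With $v_p$ the $p$-adic valuation on $\mathbb{Q}$, we set for the rest of the paper
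\[ d=e(1+v_p(e)),\qquad g=de-1,\qquad q=p^g . \]
The first lemma combines Hensel's lemma with the usual estimate for the different
(cf.\ \cite[Chapter~III, \S6]{Ser79}).

\begin{lemma}\label{lem:root}
Let $(L,w)\models\Tpe$ and $G=X^e+\sum_{i<e}a_iX^i\in\cO_w[X]$. Assume that $w(a_0)=e$ and
that $w(a_i)\in\{e,2e,3e,\dots\}$ whenever $a_i\neq0$. If $G(x)\in p^d\cO_w$ for some
$x\in\cO_w$, then some uniformizer of $L$ is a root of $G$.
\end{lemma}
\begin{proof}
For $e=1$ take $-a_0$. Let $e\geq2$, so that $d\geq2$. From $x^e\in p\cO_w$ we get $w(x)>0$,
so $w(a_ix^i)>e$ for $0<i<e$. Hence $w(x^e+a_0)>e$, which forces $w(x)=1$. The nonzero
terms of $G'(x)=ex^{e-1}+\sum_{0<i<e}ia_ix^{i-1}$ now have integer values which are
distinct modulo $e$. Therefore
\[ w(G'(x))\leq w(ex^{e-1})=d-1,\qquad w(G(x))\geq de>2w(G'(x)). \]
In a henselian field the last inequality implies that $G$ has a root in $\cO_w$
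\cite[Theorem~4.1.3]{EP05}. Like $x$, this root has value $1$.
\end{proof}

We also need Teichm\"uller's observation on powers.

\begin{lemma}\label{lem:powers}
Let $P$ be nil-local with maximal ideal $\fm$, and suppose $\fm^{h+1}=0$. Then for $y\in P$
the power $y^{p^h}$ depends only on $\bar y$.
\end{lemma}
\begin{proof}
Suppose $x\equiv y\bmod\fm^i$ with $i\geq1$. In $x^p-y^p=(x-y)(x^{p-1}+\dots+y^{p-1})$ the
second factor has residue $p\bar y^{p-1}=0$, so $x^p\equiv y^p\bmod\fm^{i+1}$. Apply this
$h$ times.
\end{proof}

The arity of $\Omega$ is specified in \cite[Definitions~3.7 and~3.8]{ADJ24} by two
recursions. Suppressing the fixed parameters, they are
\begin{align*}
  M_0(\mu,\nu,0)&=\mu, & M_0(\mu,\nu,h+1)&=M_0(\mu+\nu,\ \nu p^{\mu+\nu},\ h),\\
  M_1(0)&=0, & M_1(s+1)&=M_0(M_1(s),e,g).
\end{align*}
Put $m=M_1(d)$.

\begin{definition}\label{def:Omega}
Take variables $X$, $Z=(Z_1,\dots,Z_m)$ and $Y=(Y_{ijI})$, where $0\leq i<e$, $0<j<d$ and
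$I\in\{0,\dots,q-1\}^m$, and let
\[ H(X,Y,Z)=X^e+\sum_{i,j,I}p^j\,Y_{ijI}^{\,q}\,Z^I X^i\ \in\ \Z[X,Y,Z]. \]
For $(K,v)\models\Tpe$, we make $Kv$ an $\Lpe$-structure by interpreting $\Omega$ as
\[ \Omega(K)=\bigl\{(\bar y,\bar z)\ :\ y,z\text{ tuples in }\cO_v
   \text{ with }H(x,y,z)\in p^d\cO_v\text{ for some }x\in\cO_v\bigr\}. \]
\end{definition}

\begin{remark}\label{rem:Omega}
By Lemma~\ref{lem:powers}, the class of $y^q$ in $R_d(K)$ depends only on $\bar y$. This
class is written $\tau(\bar y^q)$ in \cite[Definition~3.6]{ADJ24}, so $\Omega(K)$ is exactly
the set $\Omega_{d,e,m}(K,v)$ used there. It is visibly defined by an existential
$\Lval$-formula which has no parameters and does not depend on $(K,v)$.
\end{remark}

\section{Lifting lemmas}\label{sec:lifting}

Let $k$ be a field of characteristic $p$. A family $S$ in $k$ is \emph{$p$-independent} if
the monomials $S^I$ with all exponents less than $p$ are linearly independent over
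$k^{(p)}$, and it is a \emph{$p$-basis} if they form a basis. A $p$-independent family $S$
stays so when an element outside $k^{(p)}[S]$ is added, and hence extends to a $p$-basis
\cite[\S26]{Mat86}. If $S$ is a $p$-basis and $Q$ is a power of $p$, then by induction the
monomials with exponents less than $Q$ form a basis of $k$ over $k^{(Q)}$.

\begin{lemma}\label{lem:subring}
Let $P$ be a nil-local ring with residue field $k$, and let $V\subseteq P$ be a nil-local
subring with maximal ideal $tV$. Let $S$ be a family in $P$ lifting a $p$-basis of $k$, and
assume that some subfamily $S_0$ lies in $V$ and lifts a $p$-basis of $V/tV$. Then $V$ and
$S$ are contained in a subring $D$ of $P$ such that $D\to k$ is surjective with kernel $tD$.
In particular, $D$ is nil-local with maximal ideal $tD$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:powers} there is a power $Q$ of $p$ such that $y^Q$ depends only on
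$\bar y$, for all $y\in P$. Let $D$ be generated by $V$, $S$ and $P^{(Q)}$. Since
$k=k^{(Q)}[\bar S]$, the ring $D$ maps onto $k$, and so $P^{(Q)}=D^{(Q)}$.

Modulo $tV$, the ring $V$ is generated by $S_0$ and $V^{(Q)}$. Hence $D/tD$ is generated by
the image of $S$ and by its own $Q$-th powers. These powers form a subring, because
$p\in tV$. Thus every $x\in D$ satisfies a congruence
\[ x\equiv\sum_I y_I^Q\,S^I \pmod{tD}, \]
where $y_I\in D$ and the $S^I$ are distinct monomials with exponents less than $Q$. If
$\bar x=0$, then all $\bar y_I$ vanish, as $\bar S$ is a $p$-basis. By the choice of $Q$,
all $y_I^Q$ vanish too, and $x\in tD$.
\end{proof}

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $A$ and $B$ be nil-local rings with residue fields $k$ and $l$, and let
$\varphi\colon k\to l$ be a homomorphism. Let $V\subseteq A$ be a nil-local subring and
$t\in V$ an element which generates the maximal ideals of both $V$ and $A$. Let
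$f_0\colon V\to B$ be a homomorphism with $\overline{f_0(a)}=\varphi(\bar a)$ for all
$a\in V$.

Suppose that $S_0\subseteq V$ lifts a $p$-basis of $V/tV$, and that $b$ is a possibly empty
tuple in $A$ such that $(\bar S_0,\bar b)$ is $p$-independent in $k$. Then for every lift
$b'$ of $\varphi(\bar b)$ to $B$, the map $f_0$ extends to a homomorphism $f\colon A\to B$
which induces $\varphi$ and sends $b$ to $b'$.
\end{lemma}
\begin{proof}
Consider the ring
\[ P=\{(x,y)\in A\times B:\ \varphi(\bar x)=\bar y\}. \]
The map $(x,y)\mapsto\bar x$ sends $P$ onto $k$ and has nilpotent kernel, so $P$ is
nil-local with residue field $k$. The graph of $f_0$ is a subring of $P$ isomorphic to $V$,
with maximal ideal generated by $\theta=(t,f_0(t))$. Extend the family of pairs
$(s,f_0(s))$, for $s\in S_0$, and $(b_i,b_i')$ to a lift of a $p$-basis of $k$.
Lemma~\ref{lem:subring} yields a nil-local subring $D\subseteq P$, with maximal ideal
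$\theta D$ and residue field $k$, which contains the graph of $f_0$ and the pairs
$(b_i,b_i')$.

We apply Remark~\ref{rem:principal} to the projection $D\to A$. It is surjective, since its
image contains $t$ and maps onto $k$. It is also injective: a nonzero element of $D$ is a
unit times some $\theta^i=(t^i,f_0(t^i))\neq0$, and then $t^i\neq0$. So $D$ is the graph of
a homomorphism $f\colon A\to B$, which is as required.
\end{proof}

Before we can use $\Omega$, we must write an Eisenstein polynomial in the shape of $H$. The
following count is that of \cite[Lemmas~4.4 and~4.5]{ADJ24}, and is the only place where the
value of $m$ matters.

\begin{lemma}\label{lem:expand}
Let $C$ be a nil-local ring with maximal ideal $pC$, and let $c_0,\dots,c_{e-1}\in pC$.
There are a tuple $b$ in $C$ of length at most $m$, with $p$-independent residues, and
elements $y_{ijI}\in C$ such that
\[ c_i\equiv\sum_{0<j<d}\ \sum_I p^j\,y_{ijI}^{\,q}\,b^I\pmod{p^dC}\qquad(0\leq i<e), \]
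where $I$ runs over the multi-indices with entries less than $q$.
\end{lemma}
\begin{proof}
Let $k=C/pC$. We first prove the following by induction on $h$.
\begin{quote}
If $\beta$ is a $p$-independent tuple in $k$ of length at most $\mu$, and $W\subseteq k$ has
at most $\nu$ elements, then $\beta$ extends to a $p$-independent tuple $\beta'$ of length
at most $M_0(\mu,\nu,h)$ with $W\subseteq k^{(p^h)}[\beta']$.
\end{quote}
For $h=0$ take $\beta'=\beta$. For $h+1$, add elements of $W$ to $\beta$ for as long as it
stays $p$-independent. The resulting tuple $\beta''$ has length at most $\mu+\nu$, and each
element of $W$ is a sum of at most $p^{\mu+\nu}$ terms $\eta^p(\beta'')^I$ with $\eta\in k$.
Now apply the case $h$ to $\beta''$ and the at most $\nu p^{\mu+\nu}$ elements $\eta$.

Next we prove the lemma with $(s,M_1(s))$ in place of $(d,m)$, by induction on $s\geq1$.
For $s=1$ the empty tuple will do. Given $b$ and expansions modulo $p^s$, write the errors
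as $p^sr_i$ with $r_i\in C$. By the claim, we can extend $b$ to a tuple of length at most
$M_0(M_1(s),e,g)=M_1(s+1)$, still with $p$-independent residues, such that all $\bar r_i$
lie in $k^{(q)}[\bar b]$. Then $r_i\equiv\sum_Iy_{isI}^{\,q}b^I\bmod pC$ for suitable
$y_{isI}\in C$, which gives expansions modulo $p^{s+1}$.
\end{proof}

\begin{proposition}[Lifting to residue rings]\label{prop:absolute}
Let $(K,v),(L,w)\models\Tpe$ and $n>d$. Every $\Lpe$-homomorphism $\varphi\colon Kv\to Lw$
is induced by a ring embedding $R_n(K)\to R_n(L)$, which is an isomorphism if $\varphi$ is
surjective.
\end{proposition}
\begin{proof}
Put $A=R_n(K)$ and $B=R_n(L)$, and let $\pi\in A$ be the class of a uniformizer.
Lemma~\ref{lem:subring}, with $V=\Z/p^n$ and $t=p$, gives a nil-local subring $C\subseteq A$
with maximal ideal $pC$ and residue field $Kv$. Each nonzero element of $C$ is a unit times
$p^a$ for some $a<n$.

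\emph{Step 1: a presentation of $A$.}
From $A=C+\pi A$ and $\pi^eA=pA$ we get $A=\sum_{i<e}C\pi^i+pA$, and hence
$A=\sum_{i<e}C\pi^i$, as $p$ is nilpotent. The elements $1,\pi,\dots,\pi^{e-1}$ are linearly
independent over $C$, because for $0\neq c\in C$ and $i<e$ the term $c\pi^i$ is nonzero and
has value congruent to $i$ modulo $e$. Now $-\pi^e$ is $p$ times a unit
$\sum_{i<e}u_i\pi^i$, where $u_i\in C$ and $u_0$ is necessarily a unit. Thus
\[ A\cong C[X]/(F),\qquad F=X^e+\sum_{i<e}pu_iX^i,\qquad F(\pi)=0 . \]

\emph{Step 2: a map on $C$.}
Apply Lemma~\ref{lem:expand} to the coefficients $pu_i$. Pad $b$ with zeros to an $m$-tuple
$z$, and put $y_{ijI}=0$ whenever the monomial $Z^I$ involves one of the added positions.
Then $F\equiv H(X,y,z)\bmod p^d$, so $(\bar y,\bar z)\in\Omega(K)$. Since $\varphi$
preserves $\Omega$, there are $x\in\cO_w$ and lifts $y',z'$ of
$\varphi(\bar y),\varphi(\bar z)$ to $\cO_w$ with
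\[ H(x,y',z')\in p^d\cO_w . \]
Lemma~\ref{lem:lift}, applied to $\Z/p^n\subseteq C$ with $t=p$ and $S_0$ empty, gives a
homomorphism $f\colon C\to B$ which induces $\varphi$ and sends $b$ to the class of the
corresponding initial segment of $z'$. By Lemma~\ref{lem:powers}, we have
$f(y_{ijI})^q\equiv(y'_{ijI})^q\bmod p^d$ for all indices. In particular, the terms of
$H(X,y',z')$ that involve an added position vanish modulo $p^d$. Therefore
\[ f(F)\equiv H(X,y',z')\pmod{p^d}. \]

\emph{Step 3: the extension to $A$.}
Lift $f(F)$ to a monic polynomial $G\in\cO_w[X]$ of degree $e$, lifting zero coefficients to
zero. Every nonzero $f(pu_i)$ is a unit times $p^a$ with $1\leq a<n$, and $a=1$ for $i=0$.
Also $G(x)\in p^d\cO_w$ by Step~2. So Lemma~\ref{lem:root} provides a uniformizer $\pi'$ of
$L$ with $G(\pi')=0$. By Step~1, $f$ extends to a homomorphism $A\to B$ sending $\pi$ to the
class of $\pi'$. This extension induces $\varphi$. It is injective, since it kills no
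$\pi^i$ with $i<en$. If $\varphi$ is surjective, then so is the extension, by
Remark~\ref{rem:principal}.
\end{proof}

The last lemma takes us from the rings $R_n$ to characteristic zero. From now on, a star
denotes the ultrapower by a fixed nonprincipal ultrafilter $\mathcal U$ on $\N$.

\begin{lemma}\label{lem:ultra}
Let $(K,v),(L,w)\models\Tpe$, and let ring homomorphisms $f_n\colon R_n(K)\to R_n(L)$ be
given for all $n>d$. Then there is a field embedding $K^*\dot v^*\to L^*\dot w^*$, which is
an isomorphism if all $f_n$ are.
\end{lemma}
\begin{proof}
The ultraproduct $R=\prod_nR_n(K)/\mathcal U$ is $\cO_{v^*}/(\varpi)$, where $\varpi$ is the
class of the sequence $(p^n)_n$. As $\varpi$ is divisible by every $p^j$,
equation~\eqref{eq:coarsening} gives $K^*\dot v^*=(R/\bigcap_jp^jR)[1/p]$. The same holds
for $L$. The right-hand side is functorial in $R$, so the ultraproduct of the $f_n$ induces
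the desired map.
\end{proof}

\section{The Ax--Kochen--Ershov principles}\label{sec:AKE}

In each of the three theorems below, the implication from left to right holds because
residue field and value group are sorts of $\Lval$ and $\Omega$ is uniformly existentially
definable (Remark~\ref{rem:Omega}). We prove the converses. By Remark~\ref{rem:definable},
it suffices to reach the conclusions for the fields $K$ and $L$ in $\Lring$.

\subsection{Relative completeness}

\begin{theorem}[Elementary equivalence]\label{thm:complete}
For $(K,v),(L,w)\models\Tpe$,
\[ (K,v)\equiv(L,w)\quad\Longleftrightarrow\quad
   Kv\equiv Lw\text{ in }\Lpe\ \text{ and }\ vK\equiv wL\text{ in }\Loag . \]
\end{theorem}
\begin{proof}
Elementarily equivalent structures have isomorphic ultrapowers with respect to a common
ultrafilter, by the Keisler--Shelah theorem \cite{She71}. Using this first for the residue
fields and then for the value groups, we may assume that $Kv\cong Lw$ as $\Lpe$-structures
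and that $vK\cong wL$. Proposition~\ref{prop:absolute} and Lemma~\ref{lem:ultra} give
$K^*\dot v^*\cong L^*\dot w^*$. The isomorphism $v^*K^*\cong w^*L^*$ preserves the least
positive element, so $\dot v^*K^*\cong\dot w^*L^*$ as well. Now Fact~\ref{fact:AKE}(a)
yields $K^*\equiv L^*$, and hence $K\equiv L$.
\end{proof}

\subsection{Relative existential completeness}

Part (2) of the Main Theorem follows by applying the next statement in both directions.

\begin{theorem}[Existential theories]\label{thm:existential}
For $(K,v),(L,w)\models\Tpe$,
\[ \Th_\exists^{\Lval}(K,v)\subseteq\Th_\exists^{\Lval}(L,w)\quad\Longleftrightarrow\quad
   \Th_{\exists^+}^{\Lpe}(Kv)\subseteq\Th_{\exists^+}^{\Lpe}(Lw). \]
\end{theorem}
\begin{proof}
By hypothesis, the positive diagram of $Kv$ is finitely satisfiable in $Lw$. After replacing
$(L,w)$ by a $|Kv|^+$-saturated elementary extension, we therefore have an
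$\Lpe$-homomorphism $Kv\to Lw$. By Proposition~\ref{prop:absolute} and
Lemma~\ref{lem:ultra}, the field $\kappa=K^*\dot v^*$ embeds in $\lambda=L^*\dot w^*$. The
valuations $\dot v^*$ and $\dot w^*$ are nontrivial, since the class of $(p^n)_n$ has value
greater than every integer. So Lemma~\ref{lem:laurent} gives, in $\Lring$,
\[ \Th_\exists(K)=\Th_\exists\bigl(\kappa((t))\bigr)\subseteq
   \Th_\exists\bigl(\lambda((t))\bigr)=\Th_\exists(L). \qedhere \]
\end{proof}

\subsection{Existentially closed extensions}

Here the predicate $\Omega$ plays no role, and we use Lemma~\ref{lem:lift} directly.

\begin{theorem}[Existential closedness]\label{thm:ec}
For models $(K,v)\subseteq(L,w)$ of $\Tpe$,
\[ (K,v)\preceq_\exists(L,w)\quad\Longleftrightarrow\quad
   Kv\preceq_\exists Lw\text{ in }\Lring\ \text{ and }\
   vK\preceq_\exists wL\text{ in }\Loag . \]
\end{theorem}
\begin{proof}
The hypotheses pass to the extension $K^*\subseteq L^*$, and the conclusion descends from
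it. So we may assume that $(K,v)$ is $\aleph_1$-saturated. A uniformizer of $K$ is also one
of $L$, and $(K,\dot v)\subseteq(L,\dot w)$. By Fact~\ref{fact:AKE}(b), it is enough to show
that $K\dot v\preceq_\exists L\dot w$ and $vK/\Z\preceq_\exists wL/\Z$.

\emph{Residue fields.}
Let $(K',v')$ be an $|L|^+$-saturated elementary extension of $(K,v)$. Since
$Kv\preceq_\exists Lw$, there is an embedding $\varphi\colon Lw\to K'v'$ over $Kv$.
Moreover, a $p$-basis of $Kv$ remains $p$-independent in $Lw$, because $p$-dependence of a
finite tuple is an existential condition. Apply Lemma~\ref{lem:lift} with $V=R_n(K)$,
$A=R_n(L)$ and $B=R_n(K')$, taking for $t$ the class of a uniformizer of $K$, for $f_0$ the
inclusion, and for $b$ the empty tuple. We obtain, for each $n\geq1$, a homomorphism
\[ R_n(L)\longrightarrow R_n(K')\quad\text{over }R_n(K). \]

Now take a finite system of polynomial equations over $K\dot v$ with a solution in
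$L\dot w$. (Inequations can be turned into equations with extra unknowns.) By
\eqref{eq:coarsening}, after scaling unknowns and equations by powers of $p$, we may assume
that the coefficients are represented in $\cO_v$ and the solution in $\cO_w$. The lifted
system over $\cO_v$ is then solvable in every $R_n(L)$. It is therefore solvable in every
$R_n(K')$, and so in every $R_n(K)$. By saturation, one tuple in $\cO_v$ solves it modulo
all $p^n$, and this tuple gives a solution in $K\dot v$.

\emph{Value groups.}
It suffices to consider finite systems $\ell_i(X)=\alpha_i$, $\ell'_j(X)>\beta_j$, where
$\ell_i,\ell'_j$ are linear forms over $\Z$ and $\alpha_i,\beta_j\in vK/\Z$. Suppose that a
tuple $x$ in $wL$ represents a solution. Then $\tilde\alpha_i=\ell_i(x)$ lies in $vK$, since
$\Z\subseteq vK$. Choose representatives $\tilde\beta_j\in vK$ of the $\beta_j$. The tuple
$x$ satisfies the countable system
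\[ \ell_i(X)=\tilde\alpha_i,\qquad \ell'_j(X)>\tilde\beta_j+n\quad(n\in\N). \]
Each finite part of it is solvable in $vK$, as $vK\preceq_\exists wL$. By saturation the
whole system has a solution in $vK$, and its class solves the original system in $vK/\Z$.
\end{proof}

\end{document}
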